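\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\wP}{\widetilde{\mathbb P}^2}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title[Coverings with $p_g=0$]{The complete list of surfaces of general type with $p_g=0$ given as $(\Z/q\Z)^k$-coverings branched along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Galois coverings of the projective plane with group $(\Z/q\Z)^k$, $q$ prime, $k\ge2$, which are branched along an arbitrary arrangement of lines and give surfaces of general type with $p_g=0$ are classified. Apart from the Godeaux, Campedelli, Burniat and Kulikov surfaces, one obtains only a family of Keum--Naie surfaces, four families of surfaces isogenous to a product, and a single surface with $K^2=2$ and fundamental group $(\Z/3\Z)^2$. It is also proved that the Godeaux and Beauville surfaces are the only surfaces of general type with $p_g=0$ on which a group $(\Z/q\Z)^2$ with $q\ge5$ acts faithfully.
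\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Abelian coverings of the complex plane are one of the oldest sources of surfaces of general type with $p_g=0$. Write $\Z_q=\Z/q\Z$. In \cite{K}, Kulikov studied the coverings with Galois group $\Z_q^k$, $q$ prime, $k\ge2$, branched along arrangements of lines. He showed that they include the classical Godeaux surface, the Campedelli surfaces with torsion $\Z_2^3$, the Burniat surfaces, and new surfaces with $K^2=6$, now called the Kulikov surfaces.

The moduli spaces of these examples have since been studied in detail (see \cite{BC3}, \cite{CC}), but, as far as we know, it has not been determined what else the construction gives. The closest classification known to us is that of Fallucca, Penegini and Ulivi \cite{FPU}. It concerns cyclic coverings with $p_g\le1$ and certain $\Z_q^k$-coverings with $p_g>0$, and the plane branch curve is required to have normal crossings. We make no assumption on the number of lines, on their multiple points, on the singularities of the covering, or on the minimality of its resolution.

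\begin{thm}\label{main}
Let $Y\to\PP^2$ be a Galois covering with group $G=\Z_q^k$, $q$ prime, $k\ge2$, branched along an arrangement of lines. Assume that $Y$ is birational to a minimal surface $S$ of general type with $p_g=0$. Then, up to a birational transformation of the base, the covering is one of those described in Section 3, namely:
\begin{center}
\begin{tabular}{c|c|c|l}
$q$&$k$&$K_S^2$&$S$\\ \hline
$2$&$3$&$2$&a Campedelli surface with torsion $\Z_2^3$\\
$2$&$2$&$2,\dots,6$&a Burniat surface\\
$2$&$3$&$4$&a Keum--Naie surface as in {\rm 3.2}\\
$2$&$3,4$&$8$&$(C_1\times C_2)/H$, where $H=\Z_2^3$ or $\Z_2^4$\\
$3$&$2$&$2$&the surface $S_0$ of {\rm 3.3}\\
$3$&$2$&$6$&a Kulikov surface\\
$3$&$2$&$8$&$(C_1\times C_2)/\Z_3^2$\\
$5$&$2$&$1$&the classical Godeaux surface\\
$5$&$2$&$8$&a Beauville surface $(C_1\times C_2)/\Z_5^2$
\end{tabular}
\end{center}
All these surfaces occur. In particular, $q\le5$ and $K_S^2\ne7,9$.
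\end{thm}

The surface $S_0$ is birational to the surface
\begin{equation}\label{S0}
u^3=xy(y-1)^2(x-y),\qquad v^3=x(x-1)y^2(y-1)^2(xy-x+1),
\end{equation}
and comes from an arrangement of nine lines. It has $\pi_1=\Z_3^2$, so it lies in the component of the moduli space described by Mendes Lopes and Pardini \cite{MP}. Its presentation as a covering branched along lines appears to be new.

For $q\ge5$ no assumption on the quotient or on the branch curve is needed.

\begin{thm}\label{large}
Let $\Z_q^k$, where $q\ge5$ is prime and $k\ge2$, act faithfully on a minimal surface $S$ of general type with $p_g=0$. Then $q=5$, $k=2$, and the quotient map is the Godeaux covering of $\PP^2$ or the Beauville covering of $\PP^1\times\PP^1$.
\end{thm}

As in \cite{K}, cyclic groups and non-elementary abelian groups are not considered.

In Section 1 we collect the restrictions which follow from $S$ being of general type, and in Section 2 those which follow from $p_g=0$. The examples are described in Section 3. Sections 4 and 5 prove Theorem \ref{main} for $q=2$ and $q=3$. Section 6 proves Theorem \ref{large}, which covers the remaining primes.

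\section{Abelian coverings and their branch curves}

Let $Y\to\PP^2$ be as in Theorem \ref{main}, with branch locus $\overline L=L_1+\dots+L_n$. Let $W$ be a smooth surface birational to $\PP^2$, and let $f:Y_W\to W$ be its normalization in $\mathbb C(Y)$. The {\it label} $\varphi(C)\in G$ of an irreducible curve $C\subset W$ is the monodromy of a small loop around $C$. The branch curve $B_W$ is the sum of the curves with non-zero labels. For every divisor $A$ on $W$,
\begin{equation}\label{rel}
\sum_C(A\cdot C)\,\varphi(C)=0 .
\end{equation}
Put $D=qK_W+(q-1)B_W$. Since $f^*D=qK_{Y_W}$, the divisor $D$ is big, so
\begin{equation}\label{big}
D\cdot A>0\quad\text{for every nef divisor }A\not\equiv0 .
\end{equation}
A node of $B_W$ is {\it bad} if the labels of its two branches are linearly dependent. Over the other nodes $Y_W$ is smooth.

Let $r_p$ be the number of lines of $\overline L$ through a point $p$. The label of the exceptional curve $E_p$ is the sum of their labels. Following \cite{K}, we call $p$ a {\it non-branch point} if this sum is zero, and a {\it branch point} otherwise. The numbers of $r$-fold points of these two kinds are $t_r'$ and $t_r''$, and $t_r=t_r'+t_r''$. Put $\bar r_p=r_p$ for a non-branch point and $\bar r_p=r_p-1$ for a branch point. On the blowup of any finite set of points,
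$$D=((q-1)n-3q)L-\sum((q-1)\bar r_p-q)E_p,$$
where $L$ is the class of a line. Over a general line through $p$ the covering has $n_p=n-\bar r_p$ branch points, and \eqref{big} gives
$$n\ge7,\ n_p\ge5\quad(q=2),\qquad n\ge5,\ n_p\ge4\quad(q=3).$$

Unless another model is named, we work on the blowup $\wP$ of all points with $r_p\ge3$, and use the same letter for a line and its strict transform. The branch curve $B\subset\wP$ has normal crossings. Relation \eqref{rel} gives the following.

\begin{claim}\label{one}
If a line $L_i$ meets $B-L_i$ in exactly one point, then this point is a bad node. If it does not meet $B-L_i$, then $q$ divides $L_i^2$.
\end{claim}

\begin{lem}\label{crem}
Suppose that $n$ cannot be decreased by a Cremona transformation under which the branch locus remains a union of lines. If each line of $\overline L$ passes through at least one of three non-collinear points $p_1,p_2,p_3$, then $\bar r_{p_1}+\bar r_{p_2}+\bar r_{p_3}\le n$.
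\end{lem}

\begin{proof}
The quadratic transformation with these centers contracts the lines through two centers, sends the others to lines, and creates a branch line for each center which is a branch point. The result has $2n-\sum\bar r_{p_i}$ lines.
\end{proof}

\begin{lem}\label{count}
If $n$ lines have $t$ points of multiplicity at least $4$, then
$$4t\le n\lfloor (n-1)/3\rfloor,\qquad 4t-n\le\tbinom t2,\qquad 8t-3n\le\tbinom t2 .$$
If the second inequality is an equality, then each line contains one or two of these points, and any two of them are joined by one of the lines.
\end{lem}

\begin{proof}
Let the $i$-th line contain $u_i$ of the points. Then $\sum u_i\ge4t$, $3u_i\le n-1$ and $\sum\binom{u_i}2\le\binom t2$. Now use $\binom u2\ge u-1$ and $\binom u2\ge2u-3$.
\end{proof}

In particular, $t\le2,3,5,7$ for $n=8,9,10,11$. We also use two classical facts. First, $l$ non-concurrent lines have at least $l$ intersection points, and for $l=6$ equality holds only if five of them are concurrent \cite{BE}. Second, $t_2+t_3\ge n$ whenever $t_n=t_{n-1}=0$ \cite{H}.

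\section{Calculation of the arithmetic genus}

Let $\psi:G\to\Z_q$ be a character. Its {\it value} on a curve $C$ is $\psi(\varphi(C))$, regarded as an integer $\psi(C)\in\{0,\dots,q-1\}$. The {\it weight} of $\psi$ is the number of lines with non-zero value. The mean weight of the non-zero characters is
\begin{equation}\label{mean}
nq^{k-1}(q-1)/(q^k-1).
\end{equation}

If $B_W$ has normal crossings, then $Y_W$ has quotient singularities and $f_*\mathcal O_{Y_W}=\bigoplus\mathcal O_W(-\mathcal L_\psi)$, where $q\mathcal L_\psi\sim\sum\psi(C)C$ (see \cite{P}). The surface $S$ is regular and has $p_g=0$. Hence
\begin{equation}\label{chi}
1+\tfrac12\mathcal L_\psi(\mathcal L_\psi+K_W)=0\qquad\text{for }\psi\ne0 .
\end{equation}
On $\wP$ this reads
\begin{equation}\label{word}
\binom{m-1}2=\sum_p\binom{\mu_p}2,\qquad m=\sum_i\frac{\psi(L_i)}q,\quad \mu_p=\Big\lfloor\sum_{L_i\ni p}\frac{\psi(L_i)}q\Big\rfloor .
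\end{equation}

For $q=2$ put $\tau=2^{4-k}$, and let $\delta$ be the number of bad nodes. For $q=3$ put $\tau=3^{3-k}$, and let $\delta$ be the number of bad nodes, where nodes with equal labels are counted twice.

\begin{prop}\label{tau}
Let $B_W$ have normal crossings, $\nu$ smooth rational components $C$, and $N$ nodes. Then
\begin{align*}
\tau&=16-4\nu-\textstyle\sum C^2+N+\delta&&(q=2),\\
\tau&=27-9\nu-2\textstyle\sum C^2+3N+\delta&&(q=3).
\end{align*}
The first formula remains true if $B_W$ has smooth rational components and simple (ADE) singularities, provided that $N$ and $\delta$ are understood as sums of intersection numbers of pairs of components.
\end{prop}

\begin{proof}
The mean of the left side of \eqref{chi} over all $\psi$ is $q^{-k}$. For $q=2$, the mean of $\psi(C)/q$ is $1/4$, and the mean of $\psi(C)\psi(C')/q^2$ is $1/16$ for independent labels and $1/8$ for equal labels. For $q=3$, the first mean is $1/3$, and the second is $3/27$, $4/27$ or $5/27$ for independent, opposite or equal labels. It remains to substitute $K_WC=-2-C^2$. In the case of simple singularities the intermediate double coverings have only rational double points, so \eqref{chi} still holds.
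\end{proof}

Thus $\tau\in\{1,2,4\}$ if $q=2$, and $\tau\in\{1,3\}$ if $q=3$. On $\wP$ we obtain
$$\tau=16-5n+\sum\omega_p+\delta\quad(q=2),\qquad \tau=27-11n+\sum\omega_p+\delta\quad(q=3).$$
For a double point, a non-branch $r$-fold point and a branch $r$-fold point ($r\ge3$), the number $\omega_p$ equals respectively $1,\ r,\ 2r-3$ if $q=2$, and $3,\ 2r,\ 5r-7$ if $q=3$. If all multiplicities are at most $4$, this becomes
\begin{align}
\tau&=\tbinom{n-5}2+1-2t_4'-t_4''+\delta&&(q=2),\label{four2}\\
\tau&=27-11n+3\tbinom n2-10t_4'-5t_4''-3t_3'-t_3''+\delta&&(q=3).\label{four3}
\end{align}

Fix a point $P$ of multiplicity $r\ge3$. The lines of $\overline L$ through $P$ are called {\it inner}, and the other $l=n-r$ lines {\it outer}. An {\it outer point} is a point lying on $j\ge2$ outer lines. It is {\it special} if it is a non-branch point lying on an inner line. Separating the contribution of the $rl$ pairs formed by an inner and an outer line, we get
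\begin{align}
\tau&=(l-4)(r-5)-4+[\,r-3\,]+\textstyle\sum\epsilon_p+\delta&&(q=2),\label{P2}\\
\tau&=(3l-9)r-11l+27+[\,3r-7\,]+\textstyle\sum\epsilon_p+\delta&&(q=3).\label{P3}
\end{align}
The term in square brackets is present only if $P$ is a branch point. The sums are over the outer points. Here $\epsilon_p=\omega_p$ if $p$ is on no inner line, and otherwise $\epsilon_p=\omega_p-j$ for $q=2$ and $\epsilon_p=\omega_p-3j$ for $q=3$. Therefore:
\begin{itemize}
\item for $q=2$ we have $\epsilon_p\ge1$, and if $j\ge3$, then equality holds only at special points;
\item for $q=3$ we have $\epsilon_p=2-j$ at a special point and $\epsilon_p=2j-2$ at a branch point on an inner line; off the inner lines, $\epsilon_p=3$ if $j=2$, and $\epsilon_p\ge2j$ if $j\ge3$.
\end{itemize}

\begin{lem}\label{prod}
Let each line of $\overline L$ pass through one of two points $P,Q$. Then the covering is birational to a covering of $\PP^1\times\PP^1$ branched along $n_P$ fibres of one ruling and $n_Q$ fibres of the other. On this model $\tau=(n_P-4)(n_Q-4)+\delta$ for $q=2$, and $\tau=3(n_P-3)(n_Q-3)+\delta$ for $q=3$. If there are no bad nodes, then, for any $q$, $S=(C_1\times C_2)/H$, where $H$ is an elementary abelian $q$-group acting freely on the product and faithfully on each factor.
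\end{lem}

\begin{proof}
Blow up $P$ and $Q$, contract the line $PQ$, and apply Proposition \ref{tau}. The labels of the $i$-th ruling generate a subgroup $G_i$ and define a $G_i$-covering $C_i\to\PP^1$. Take $H=\ker(G_1\times G_2\to G)$.
\end{proof}

\section{Examples}

{\bf 3.1.} {\it The known coverings.} The following four kinds of coverings give surfaces of general type with $p_g=0$ by \cite[Section 4]{K}.

{\it Campedelli:} seven lines labelled by the non-zero elements of $\Z_2^3$, with no non-branch triple points and no points of higher multiplicity.

{\it Burniat:} a triangle $p_1p_2p_3$ and two more lines through each vertex. The side $p_ip_{i+1}$ and the two additional lines through $p_i$ are labelled by the $i$-th non-zero element of $\Z_2^2$. Here $K^2=6-t_3$.

{\it Kulikov:} a triangle whose sides have label $a$, and three non-concurrent lines, one through each vertex, with labels $b$, $b+a$, $b+2a$, where $a,b$ is a basis of $\Z_3^2$.

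{\it Godeaux:} four general lines with pairwise independent labels in $\Z_5^2$. This surface is the quotient of the Fermat quintic by a free action of $\Z_5$.

Next, let an abelian group $H$ act faithfully on curves $C_1,C_2$ of genus at least $2$ and freely on their product, and let $S=(C_1\times C_2)/H$ have $p_g=0$. By \cite{BC1}, the groups for which this happens are exactly $\Z_2^3$, $\Z_2^4$, $\Z_3^2$, $\Z_5^2$. The map $S\to C_1/H\times C_2/H=\PP^1\times\PP^1$ is an $H$-covering branched along fibres. Projection of the quadric from a general point of it turns the branch curve into a union of lines.

{\bf 3.2.} {\it Keum--Naie surfaces.} Let $u,v,w$ be a basis of $\Z_2^3$, let $p_1(x),p_2(y)$ be quadratic polynomials, and let $\ell(x,y)$ have bidegree $(1,1)$. Label curves on $\PP^1\times\PP^1$ as follows:
$$\begin{array}{c|c|c|c|c|c|c}
x=0&x=\infty&p_1=0&y=0&y=\infty&p_2=0&\ell=0\\ \hline
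v&v+w&u&u+v&u+v+w&u+w&w
\end{array}$$
Assume that the sum of these curves is reduced and that $p_1,p_2,\ell$ have no common zero. Projection from a general point of $\{\ell=0\}$ turns the branch curve into a union of lines.

The covering is given by $\sqrt{xy}$, $\sqrt{yp_1p_2}$, $\sqrt{p_2\ell}$. Consider the elliptic curves $s^2=p_1(\xi^2)$ and $t^2=p_2(\eta^2)$, and the double covering $z^2=\ell(\xi^2,\eta^2)$ of their product. It has at most nodes, $K^2=16$ and $\chi=4$. Our surface is its quotient by the free action of $\Z_2^2$ generated by
$$(\xi,s,\eta,t,z)\mapsto(-\xi,-s,-\eta,t,z),\quad(-\xi,s,-\eta,-t,-z).$$
This is the construction of Keum--Naie surfaces in \cite{BC2}, where this five-dimensional subfamily is also mentioned. They have $K^2=4$ and $p_g=0$.

{\bf 3.3.} {\it The surface $S_0$.} On $\PP^1\times\PP^1$ let $F_1,F_2,F_3$ be the fibres $x=1,0,\infty$, let $F_1',F_2',F_3'$ be the fibres $y=1,0,\infty$, and put $p_{ij}=F_i\cap F_j'$. The curve $M_1=\{x=y\}$ contains $p_{11},p_{22},p_{33}$, and $M_2=\{xy-x+1=0\}$ contains $p_{12},p_{23},p_{31}$. The covering \eqref{S0} has the labels
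$$\begin{array}{c|c|c|c|c|c|c|c}
F_1&F_2&F_3&F_1'&F_2'&F_3'&M_1&M_2\\ \hline
(0,1)&(1,1)&(1,0)&(2,2)&(1,2)&(2,1)&(1,0)&(0,1)
\end{array}$$
Projection from a point of $M_1\cap M_2$ gives an arrangement of nine lines.

\begin{prop}
The minimal model $S_0$ of this covering is of general type, with $K^2=2$, $p_g=0$ and $\pi_1=\Z_3^2$.
\end{prop}

\begin{proof}
Blow up the six triple points. The curves $E_{33},E_{12}$ have label $(1,1)$, and the other four exceptional curves have label $0$. We get three chains of $(-2)$-curves $F_2+F_1'$, $F_1+F_3'$, $F_3+F_2'$. The first is disjoint from the rest of the branch curve. Contract it, and call the result $V$. The local fundamental group $\Z_3$ of the singular point embeds in $G$, and no bad node is left. So the covering $S_0$ of $V$ is smooth. Its branch curve is the sum of the two anticanonical cycles
$$M_1+M_2,\qquad F_1+F_3'+E_{33}+F_3+F_2'+E_{12}.$$
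Hence $3K_{S_0}$ is the pull-back of $-K_V=M_1+M_2$, which is nef of square $2$. Thus $S_0$ is minimal of general type and $K^2=2$.

Let $(d_1,d_2)$ be the bidegree of $\frac13\sum\psi(C)C$ on the quadric. Then $H^0(K+\mathcal L_\psi)$ consists of the forms of bidegree $(d_1-2,d_2-2)$ vanishing at the triple points where all three values of $\psi$ are $2$. For $\psi=(1,0),(0,1),(1,1)$, one of the $d_i$ is $1$. For $\psi=(2,0),(0,2),(1,2),(2,1)$, we get constants vanishing at $p_{22},p_{23},p_{12},p_{33}$ respectively. For $\psi=(2,2)$, we get linear forms in $x$ vanishing at $p_{11}$ and $p_{31}$. So $p_g=0$.

Let $Z$ be obtained by contracting all three chains. The equation $z^3=x(x-1)/(y(y-1))$ defines a triple covering $\Sigma\to Z$ branched only at the three singular points. The surface $\Sigma$ is smooth, $-K_\Sigma$ is nef, $K_\Sigma^2=6$, and $M_1+M_2$ lifts to an anticanonical hexagon of $(-1)$-curves. So $\Sigma$ is the toric del Pezzo surface of degree $6$, and the covering transformation $\rho$ rotates the hexagon.

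Adjoining $z$ gives a connected triple covering $S'\to S_0$. It is unramified in codimension one, hence \'etale. Let $\Lambda$ be the character lattice of the torus of $\Sigma$, with origin at a fixed point of $\rho$. The divisors on $S'$ of the functions in $\Lambda$ are divisible by $3$, so their cube roots define an \'etale covering $S''\to S'$. It is non-trivial: otherwise $S'\to\Sigma$ would be the covering defined by these cube roots, which is not branched over $E_{33}$. The Galois group of $S''/S_0$ embeds in $\Z_3^2\rtimes\langle\rho\rangle$, which has exponent $3$ because $1+\rho+\rho^2=0$ on $\Lambda$. Finally, for $K^2=2$ and $p_g=0$ the algebraic fundamental group has order at most $9$, and in the case of equality it coincides with $\pi_1$ (see \cite{MP}).
\end{proof}

\section{Coverings with $q=2$}

\begin{claim}\label{seven}
If $n=7$, then the covering is a Campedelli covering.
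\end{claim}

\begin{proof}
Since $\bar r_p\le2$, there are only double points and branch triple points. By \eqref{word} all weights are at most $4$, so $k\ge3$ by \eqref{mean}. Proposition \ref{tau}, applied on $\PP^2$, gives $\tau=2+\delta$. Hence $k=3$ and the labels are distinct.
\end{proof}

{\bf 4.1.} {\it The case where $n_P=5$ for some point $P$.} On the blowup of $P$ the branch curve consists of five sections $\sigma_i$ and some fibres. Put $\Sigma=\sum\sigma_i^2=\frac12\sum_{i<j}\sigma_i\sigma_j\ge0$. An elementary transformation centered at a point of three or more sections decreases $\Sigma$. So we reach a ruled surface $\mathbb F_e$ without such points. There the branch curve has simple singularities. If it contains $h$ fibres, then
$$\tau=\Sigma+h+\delta-4,\qquad \Sigma+2h-8>-e,\qquad\Sigma\ge3e,\qquad\Sigma\equiv e\bmod2 .$$
The equality is Proposition \ref{tau}, the first inequality says that $D$ is big, and the second holds because at most one $\sigma_i$ is the negative section.

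Suppose $k=2$. The labels of the sections have sum zero, so they are $a,a,a,b,a+b$. Every branch fibre meets a section with the same label, and two of the sections with label $a$ have intersection number at least $e$. So $\delta\ge h+e$. But $\Sigma+2h-8=h-\delta$, a contradiction.

For $k\ge3$ the solutions $(k,e,\Sigma,h,\delta)$ are
$$(4,0,0,5,0),\ (3,0,0,6,0),\ (3,1,3,3,0),\ (3,0,2,4,0),\ (3,0,0,5,1).$$
The first two are covered by Lemma \ref{prod}. In the third, the negative section is one of the $\sigma_i$, and contracting it we get seven lines.

In the last two cases the branch curve consists of four fibres of each ruling and a curve of bidegree $(1,1)$, possibly reducible, with some label $w$. None of the eight fibres has label $w$, fibres of different rulings have different labels, and in each ruling the four labels have sum $w$. Five distinct non-zero elements of $\Z_2^3$ cannot have sum zero. So the labels are $u,u,v,v+w$ and $u',u',v',v'+w$. If $u\in\{v,v+w\}$, then the character vanishing on $v$ and $w$ defines a double covering branched along four fibres of one ruling, which is irregular. The same applies to $u'$. Hence $u,v,v'$ represent the three non-zero classes modulo $w$, $u'=u+w$, and we may take $v'=u+v$. These are the labels of 3.2. If $p_1,p_2,\ell$ have a common zero, then projection from it gives seven lines. Otherwise $S$ is as in 3.2.

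{\bf 4.2.} {\it The case where $n\ge8$ and $n_p\ge6$ for all $p$.} The lines do not lie in two pencils. Otherwise Lemma \ref{prod} gives $k=2$ and $\delta=0$, so one ruling carries a single label, and the character vanishing on it defines an irregular double covering.

Let $P$ have multiplicity $r\ge5$. There are at least $l$ outer points, so \eqref{P2} gives
\begin{equation}\label{est}
\tau\ge(l-4)(r-4)+[\,r-3\,]+\delta .
\end{equation}
Here $l\ge5$, and $l\ge6$ if $P$ is a non-branch point. If $r\ge6$, then $r=l=6$, $P$ is a non-branch point, $\delta=0$, and five outer lines meet at a special point $Q$. Claim \ref{one} then gives a bad node on $PQ$, a contradiction.

So all multiplicities are at most $5$. By \eqref{word}, the $2m$ lines on which a character does not vanish have exactly $\binom{m-1}2$ points of multiplicity at least $4$. Lemma \ref{count} excludes $m=4,5$, and its first inequality excludes $m\ge6$. Thus all weights are at most $6$. By \eqref{mean}, either $n\le9$, or $n=10$ and $\tau\le2$, or $n=11$ and $\tau=1$. There are no $5$-fold points: for $n\le9$ because $n_p\ge6$, and for $n=10,11$ by \eqref{est}. So \eqref{four2} applies.

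If $n=11$, then $t_4\ge8$, contrary to Lemma \ref{count}. If $n=10$, then $t_4=5$ and $t_4'\ge4$, and no three $4$-fold points are collinear. The class $A$ of conics through four non-branch $4$-fold points has $D\cdot A=0$, contrary to \eqref{big}. If $n=8$, then $t_4=0$, so all weights are at most $4$, contrary to \eqref{mean}.

If $n=9$, then $t_4'=0$ and $\tau=7-t_4+\delta$. Hence $t_4=3$, $\delta=0$, $k=2$. All three weights equal $6$, so each label is carried by three lines. The $4$-fold points are the vertices of a triangle contained in $\overline L$. At each of them the sum of the four labels is non-zero and differs from all four, so exactly three of the labels are equal. This is a Burniat arrangement. Theorem \ref{main} is proved for $q=2$.

\section{Coverings with $q=3$}

We choose the plane model with $n$ minimal, so that Lemma \ref{crem} applies. Recall that $\tau\in\{1,3\}$, and that $\tau=3$ means $k=2$.

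\begin{claim}\label{triple}
Let $k=2$ and let $p$ be a branch triple point with no bad node on $E_p$. Then exactly two of the three labels at $p$ are equal.
\end{claim}

\begin{proof}
Modulo $\varphi(E_p)$ the labels are three non-zero elements of $\Z_3$ with sum zero, so they are equal. Thus the labels lie in one coset of $\langle\varphi(E_p)\rangle$. Their sum would be zero if they were all equal or all distinct.
\end{proof}

{\bf 5.1.} {\it At most six lines.} If $n=5$, then all singular points are branch double points, and $\tau=2+\delta$ is even, which is impossible. If $n=6$, then $\bar r_p\le2$ and $\tau=6-t_3+\delta$. So $k=2$ and $(t_3,\delta)=(4,1)$ or $(3,0)$. In the first case the covering of $\wP$ has topological Euler characteristic $9\cdot2-3\cdot10+14+3=5$. This is impossible, since it has $b_1=b_3=0$ and $b_2\ge b_2(\wP)=5$.

In the second case $\overline L$ consists of a triangle with labels $a_1,a_2,a_3$, and lines with labels $b_1,b_2,b_3$ through the opposite vertices. Since $\delta=0$, the $b_i$ are pairwise independent and $b_i$ is independent of $a_i$. We use Claim \ref{triple}. If $a_1=a_2\ne a_3$, then $b_1=b_2=a_3$, a contradiction. If the $a_i$ are distinct, then, after renumbering, $b_i=a_{i+1}$. Hence $\sum a_i=0$ and the three exceptional curves have the same label. After a quadratic transformation we may therefore assume that $a_1=a_2=a_3=a$. Then $\sum b_i=0$, so the $b_i$ fill a coset of $\langle a\rangle$. This is the Kulikov covering.

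From now on $n\ge7$.

{\bf 5.2.} {\it The case where $n_P=4$ for some point $P$.} If the outer lines are concurrent, then Lemma \ref{prod} gives $k=2$, $\delta=0$, and $S$ is isogenous to a product. We show that nothing else occurs. An outer point with $j=2$ has $\epsilon=0$, $\epsilon\ge2$, $\epsilon=3$ for $\bar r=3,2,1$ respectively. By Lemma \ref{crem},
\begin{equation}\label{pair}
\bar r_V+\bar r_{V'}\le4
\end{equation}
if every outer line passes through $V$ or $V'$, and $P,V,V'$ are not collinear.

If $P$ is a branch point, then $r\ge4$ and the outer lines form a triangle. By \eqref{pair}, $\sum\epsilon\ge6$, so $\tau\ge3r-7>3$. Thus $P$ is a non-branch point, $l=4$, $r\ge3$, and $\tau=3r-17+\sum\epsilon+\delta$. Suppose that three outer lines meet at $Q$. By \eqref{pair}, either $\bar r_Q=3$ and $\sum\epsilon\ge4+9$, or $\bar r_Q=2$ and $\sum\epsilon\ge8+6$. Again $\tau>3$.

So the outer lines form a complete quadrilateral. Define the cost of a pair of opposite vertices as $\epsilon_V+\epsilon_{V'}$, increased by $1$ if both lie on the same inner line and exactly one is special. In that case Claim \ref{one} gives a bad node on this line. The same Claim shows that two special points cannot lie on one inner line. Together with \eqref{pair}, this shows that each cost is at least $3$. Hence $r=3$ and the total cost is at most $11$. So each pair has a vertex on an inner line, and exactly one inner line meets each pair. The cost is $3$ if the pair contains a special point, $4$ for two branch triple points, and $5$ otherwise.

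Suppose that two pairs contain special points $V_1,V_2$. Let $V_3$ be a triple point in the third pair. We can choose it off the line $V_1V_2$. Indeed, otherwise the opposite vertex is a double point, and by Claim \ref{one} $V_3$ is a branch point giving a further bad node, so that $\tau\ge4$. Now the class $A$ of conics through $P,V_1,V_2,V_3$ has $D\cdot A\le10-9-1=0$, contrary to \eqref{big}.

Thus two pairs have cost $4$, $k=2$, and there are no bad nodes over their vertices. The four outer labels have sum zero, so they are not all equal. By Claim \ref{triple}, the inner line of at least one of these two pairs has the same label as an outer line. Four pairwise independent vectors of $\Z_3^2$ never have sum zero. Hence some character $\psi$ has values $1,1,2,2$ on the outer lines. It is non-zero on an inner line, so $\mu_P\ge1$, and \eqref{word} reads $\mu_P=\sum_{p\ne P}\binom{\mu_p}2$. Therefore an inner line of value $2$ passes through the common point of the two outer lines of value $2$. Applying this to $-\psi$, we find a different inner line through the opposite vertex, a contradiction.

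From now on $n_p\ge5$ for all $p$.

{\bf 5.3.} {\it There are no points of multiplicity greater than four.} Let $P$ have maximal multiplicity $r\ge5$. We have $j-2\le\frac13\binom j2$. On each inner line the numbers $j$ are at most $r-1$ and have sum at most $l$. Therefore
$$-\sum\epsilon\le\min\{\,l(l-1)/6,\ rl(r-3)/(r-1)\,\}.$$
Substitute this in \eqref{P3}. If $l=4$, then $P$ is a branch point and $\tau\ge6r-26>3$. If $l\ge5$ and $r\ge6$, then $\tau\ge3l-27$ and $\tau\ge7l-27-l(l-1)/6$, so $\tau>3$. If $r=5$, then $\tau\ge\frac32l-18$ and $\tau\ge4l-18-l(l-1)/6$. It follows that $r=5$, $5\le l\le7$, $P$ is a non-branch point, and $\tau=4l-18+\sum\epsilon+\delta$.

Let $l=7$. Then all outer points have $j\ge3$. There are at least seven of them, so the outer lines form the Fano configuration, which does not exist over $\mathbb C$.

Let $l=6$. Then $\sum\epsilon+\delta\le-3$. For six lines $\sum(j-2)\le4$, so all outer points are special. If one of them has $j=4$, then another has $j=3$, and together with $P$ they contradict Lemma \ref{crem}. Otherwise three or four points have $j=3$. Note that two points of one outer line lie on different inner lines. If there are four such points, then the three remaining outer points lie on the fifth inner line. But the diagonal points of a quadrangle are not collinear. If there are three, the outer lines are a triangle and one line through each vertex. Consider the three vertices and the three mutual intersections of these last lines. Two of these six points lie on one inner line, which then meets only one more outer line. By Claim \ref{one}, $\delta\ge1$, whereas $\sum\epsilon=-3$, a contradiction.

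Let $l=5$. Then $\sum\epsilon+\delta\le1$, so every outer point with $j\ge3$ is special. If there is no such point, then all ten outer points are special, each inner line contains two of them, and $\delta\ge5$ by Claim \ref{one}. A point with $j=4$, together with $P$ and any other outer point, contradicts Lemma \ref{crem}. Finally, let $Q$ have $j=3$, and let $R$ be the common point of the two remaining outer lines. If $R\notin PQ$, then $\bar r_R=1$ by Lemma \ref{crem}, and $\sum\epsilon\ge2$. If $R\in PQ$, then by Claim \ref{one} $R$ is a branch point and $\delta\ge1$, so $\sum\epsilon+\delta\ge2$. Both are impossible.

Hence \eqref{four3} applies from now on.

{\bf 5.4.} {\it We have $9\le n\le11$.} If $n=7$, then $\bar r_p\le2$ and $\tau\ge13-t_3\ge6$.

Let $n=8$, so that $t_4'=0$. If $P$ is a $4$-fold point, then \eqref{P3} reads $\tau=\sum\epsilon+\delta$. So the outer lines form a complete quadrilateral with five or six special vertices. An outer line with three special vertices has a bad node, and in both cases $\tau\ge4$. Thus $t_4=0$, $t_3\le8$, and $\tau=23-3t_3'-t_3''+\delta$, so $t_3'\ge6$. A line with three non-branch triple points has a bad node. There are at least $3t_3'-16$ such lines, so $\delta\ge1$ if $t_3'=6$ and $\delta\ge3$ if $t_3'=7$. In both cases $\tau>3$. If $t_3'=8$, then $A=L+\sum L_i$ is nef and $D\cdot A<0$.

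For any $n$, the inequality $t_2+t_3\ge n$ gives
$$\tau\ge27-11n+3t_2+6t_3+8t_4\ge3+\tfrac23(n-3)(n-12)+\tfrac13t_3 .$$
So $n\le12$. If $n=12$, then $t_3=0$, $t_4=t_4'=9$, and each line contains three $4$-fold points. Then $A=\sum L_i$ is nef and $D\cdot A=0$.

{\bf 5.5.} {\it A character of large weight.} Some character has weight at least $3n/4$. For $k=2$ this is \eqref{mean}. For $k=3$, one of the $13$ subgroups of order $3$ contains no label of a line, and we apply \eqref{mean} to the quotient of $G$ by it.

\begin{lem}\label{heavy}
Let $\psi$ have weight $w\ge7$. Then either $w=7$ and $t_4\ge1$, or $w=9$. In the second case, up to the sign of $\psi$, the lines of value $2$ form a triangle, two lines of value $1$ pass through each vertex, and these six lines have exactly three triple points.
\end{lem}

\begin{proof}
Let $w_i$ lines have value $i$. We may assume $w_1\ge w_2$. Then $m=w_2+(w_1-w_2)/3\ge3$. We have $\mu_p\le2$. Equality holds at the points lying on two lines of each value, say $u$ in number, and at the points lying on at least three lines of value $2$, say $v$ in number. So
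$$u+v=\tbinom{m-1}2,\qquad u+3v\le\tbinom{w_2}2 ,$$
and $w_1-w_2$ is $0$ or $3$. Recall that $w\le11$.

Let $w_1=w_2+3$. Then $v=0$ and $u=\binom{w_2}2$. The case $w_2=2$ is the first alternative. The case $w_2=3$ is the second, the three triple points being given by \eqref{word} for $-\psi$. If $w_2=4$, then seven lines have twelve incidences with the vertices of a complete quadrilateral. But only the three diagonals can contain two vertices.

Let $w_1=w_2=4$. Then $u=2$ and $v=1$, and the same holds for $-\psi$. So three lines of each value are concurrent. Both points counted by $u$ lie on the two remaining lines, which is absurd.

Let $w_1=w_2=5$. Then $u+v=6$, $v\le2$, and each line contains at most two of the $u$ points. If $u=5$, these points arrange the lines of value $2$ in a pentagon, so $v=0$, a contradiction. If $u=4$ and $v=2$, then at most two lines of value $1$ contain two of the four points. This gives at most seven incidences instead of eight.
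\end{proof}

{\bf 5.6.} {\it Nine lines.} Here $\tau=36-10t_4'-5t_4''-3t_3'-t_3''+\delta$, and $1\le t_4\le3$ by Lemmas \ref{heavy} and \ref{count}. If $t_4=3$, then $t_4'=0$ by Lemma \ref{crem}, and $t_3\le4$. So $\tau\ge9$.

Let $t_4=1$. For the $4$-fold point, \eqref{P3} reads $\tau=-4+[\,5\,]+\sum\epsilon+\delta$, with all $\epsilon\ge0$. Each inner line contains at most two outer points, and none with $j=3$. So either a point with $j=3$ or two points with $j=2$ lie off the inner lines, and they contribute at least $6$. Hence $P$ is a non-branch point and the other outer points, at least seven in number, are special. Then three inner lines have bad nodes, and $\tau\ge5$.

Thus there are two $4$-fold points $P,Q$. The line $L_0=PQ$ belongs to $\overline L$, since otherwise $t_3\le4$ and $\tau\ge4$. Let $F_i$ and $F_j'$ be the other lines through $P$ and $Q$, with labels $a_i$ and $b_j$. Let $M_1,M_2$ be the remaining lines, with labels $m_1,m_2$. Put $p_{ij}=F_i\cap F'_j$ and $R=M_1\cap M_2$. If $R$ lies on some $F_i$ or $F_j'$, then $t_3\le5$, so $t_4'=2$, and $P,Q,R$ contradict Lemma \ref{crem}. Hence $R$ is a double point or lies on $L_0$.

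Let $t'$ and $t''$ be the numbers of non-branch and branch triple points among the $p_{ij}$, so that $t'+t''\le6$. If $P,Q$ are both branch points, then $\tau\ge5$. Suppose that only $Q$ is. If $R\in L_0$ is a non-branch point, then $L_0$ has a bad node. So in any case $\tau\ge19-3t'-t''$, and $t'\ge5$. But then $t'-3$ of the lines $F_i$ have bad nodes, and $\tau\ge10-t'\ge4$.

So $P,Q$ are non-branch points. Put $g=\varphi(L_0)$. Then $\sum a_i=\sum b_j=-g$ and $g=m_1+m_2$. If $R\in L_0$, then $R$ is a branch point and $L_0\cap E_R$ is a bad node. Let $\delta'$ be the contribution of all other bad nodes. Then $\tau\ge16-3t'-t''+\delta'$. Since $\sum a_i+\sum b_j=g\ne0$, each $M_i$ contains at most two non-branch triple points. Hence $t'=4$ and $1+\delta'\le t''\le2$. In particular $m_1\ne m_2$, for otherwise there is a node with equal labels at or over $R$.

We may assume that the non-branch triple points of $M_1$ are $p_{11},p_{22}$. Every row and column of the matrix $(a_i+b_j)$ has sum $-g$, so
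$$(a_i+b_j)=\begin{pmatrix}-m_1&\theta&-m_2-\theta\\ m_1-\theta&-m_1&\theta-g\\ \theta-g&-m_2-\theta&m_2\end{pmatrix}$$
for some $\theta\in G$. Two off-diagonal entries equal $-m_2$. Since $m_1\ne m_2$, this forces $\theta=0$ or $\theta=m_1$. Exchanging the indices $1,2$ if necessary, we get $\theta=m_1$. Then $M_2$ contains $p_{23},p_{31}$, and $p_{21}$ is a bad node. Hence $\delta'=1$, $t''=2$, $k=2$, $p_{33}\in M_1$, $p_{12}\in M_2$, and $m_1,m_2$ is a basis of $G$.

By Claim \ref{triple}, two of $a_3,b_3,m_1$ are equal. If $a_3=b_3$, the matrix gives $a_2=0$, which is impossible. The two other cases are exchanged by switching $P$ with $Q$ and $1$ with $2$. So we may take $a_3=m_1$, and the matrix determines all labels. Blowing up $P,Q$ and contracting $L_0$, we obtain the covering of 3.3.

{\bf 5.7.} {\it Ten or eleven lines.} By 5.5 there is a character $\psi$ of weight $9$. Let $P_a,P_b,P_c$ be the vertices of its triangle, $s_a,s_b,s_c$ the opposite sides, and $a_i,b_i,c_i$ ($i=1,2$) the other lines through the vertices. We number them so that the triple points are
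$$Q_a=a_2\cap b_1\cap c_1,\quad Q_b=a_1\cap b_2\cap c_1,\quad Q_c=a_1\cap b_1\cap c_2 .$$
The nine lines have nine double points. Six are the {\it side points} $[a_i]=a_i\cap s_a$, $[b_i]$, $[c_i]$. The other three are branch points of $\overline L$, as the values of $\psi$ show.

In suitable coordinates the sides $s_a,s_b,s_c$ are $z=0$, $x=0$, $y=0$, and $a_1,a_2,b_1,b_2,c_1,c_2$ are $y=tx$, $y=x$, $y=z$, $y=tz$, $z=x$, $z=tx$. Apart from the nine lines, the only lines through $Q_a$ or $Q_b$ and two side points are the following, and they exist under the stated conditions:
\begin{equation}\label{col}
\begin{array}{c|c|c}
t^2-t+1=0&t=1/2&t=2\\ \hline
Q_a[b_2][c_2]&Q_a[a_1][b_2]&Q_a[a_1][c_2]\\
Q_b[c_2][a_2]&Q_b[b_1][c_2]&Q_b[b_1][a_2]
\end{array}
\end{equation}

Let $M$ be a further line of $\overline L$. It contains no vertex and at most one of $Q_a,Q_b,Q_c$. Define $\gamma(M)$ by counting $7$ for such a point, $3$ for each side point and $1$ for each other double point of the nine lines on $M$. By \eqref{col}, either $M$ contains one point $Q$, two side points and no other double point, so that $\gamma(M)=13$, or else $\gamma(M)\le11$.

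Let $n=10$. By \eqref{four3}, $\tau\ge13-\gamma(M)+5t_4''$, so $t_4''=0$. By Claim \ref{one}, each non-branch side point on $M$ produces a bad node on its side. If $M$ contains no point $Q$, this gives $\tau\ge13-3\cdot2-1>3$. So let $Q_a\in M$. Then $M$ has at most two triple points, say $t'$ non-branch and $t''$ branch ones, and
$$\tau=6-3t'-t''+\delta+2\eta,$$
where $\eta$ is the number of branch points among $Q_b,Q_c$. Claim \ref{one}, applied to $b_1$ and $c_1$, gives $\delta+2\eta\ge2$. Hence $t'=2$. The two sides concerned have bad nodes, so $\eta=0$.

If $M$ contains $[a_1]$, then by symmetry we may assume that it contains $[b_2]$. The curves $M,s_c,c_1$ form a chain with self-intersections $-2,-1,-2$, and $D$ has degrees $0,1,-2$ on them. So $A=M+2s_c+c_1$ is nef and $D\cdot A=0$.

If $M$ contains $[b_2]$ and $[c_2]$, then \eqref{rel}, applied to $M$ and $s_a$, gives $\varphi(s_a)+\varphi(a_2)=0$. Blow up the non-branch point $[a_2]$. Then $M,s_a,a_1$ form a cycle of $(-2)$-curves on which $D$ has degree $0$. So $A=M+s_a+a_1$ contradicts \eqref{big}.

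Let $n=11$, with further lines $M,M'$. By \eqref{four3}, $\tau\ge32-\gamma(M)-\gamma(M')-\gamma_0$. Here $\gamma_0=4$ if $M\cap M'$ is a side point, $\gamma_0=3$ if it is another double point of the nine lines, and $\gamma_0\le1$ otherwise. Hence $\gamma(M)=\gamma(M')=13$, $\gamma_0=4$, and all points of multiplicity at least $3$ are non-branch points. We may assume that $Q_a\in M$ and $Q_b\in M'$. By \eqref{col}, $M=Q_a[b_2][c_2]$ and $M'=Q_b[c_2][a_2]$. Again $M,s_a,a_1$ form a cycle of $(-2)$-curves on which $D$ has degree $0$. This contradiction proves Theorem \ref{main} for $q=3$.

\section{Actions of $\Z_q^k$ with $q\ge5$}

Here we prove Theorem \ref{large}. Put $G=\Z_q^k$ and $\kappa=K_S^2$, so that $1\le\kappa\le9$.

\begin{lem}
The group $G$ has a fixed point. In particular, $k=2$.
\end{lem}

\begin{proof}
Let $\zeta=e^{2\pi i/q}$. For a non-trivial element of $G$, the holomorphic Lefschetz formula \cite{AS} has the form
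$$1=\sum_x\frac1{(1-\zeta^a)(1-\zeta^b)}+\sum_C\Big(\frac{1-g(C)}{1-\zeta^a}-\frac{\zeta^aC^2}{(1-\zeta^a)^2}\Big),$$
where $x$ and $C$ run over its isolated fixed points and fixed curves, and $a,b$ are their weights. Suppose that all $G$-orbits have length divisible by $q$. Then so is the degree of any $G$-linearized line bundle on an invariant curve, since it has a rational section which is an eigenvector. Thus, for given weights, the number of points $x$ and the sums of $1-g(C)$ and of $C^2$ are divisible by $q$. It follows that $q$ divides $(1-\zeta)^2$ in $\Z[\zeta]$, which is false for $q\ge5$. Finally, $G$ acts faithfully on the tangent plane at a fixed point.
\end{proof}

{\bf 6.1.} {\it Numerical relations.} Put $V=S/G$. The branch curve $B$ lies in the smooth part of $V$ and has smooth components and normal crossings. Its $N$ nodes are the images of the fixed points of $G$. The surface $V$ has $s$ singular points, all of type $\frac1q(1,a)$. A cyclic covering of a curve cannot have exactly one branch point, so a component of $B$ with a node has at least two. Hence $B$ contains a cycle, and $N\ge2$.

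The divisor $D=qK_V+(q-1)B$ is Cartier and pulls back to $qK_S$, so it is nef and $D^2=\kappa$. The $(-2)$-curves of $S$ form no cycles, so $D\cdot B>0$. Put
$$d=D(K_V+B),\qquad\beta=B(K_V+B),\qquad\pi=1+\tfrac12D(K_V+D).$$
The integer $\beta$ is even. We have $qd=\kappa+D\cdot B$ and $q(K_V+B)^2=d+\beta$. By the vanishing theorem, $\pi=h^0(K_V+D)$. With the Hodge index theorem this gives
\begin{equation}\label{a}
\kappa<qd,\qquad\pi=\kappa+1-\tfrac{q-1}2d\ge0,\qquad\kappa(d+\beta)\le qd^2 .
\end{equation}

The non-trivial irreducible rational representations of $G$ have dimension $q-1$. So the Picard number of $V$ is $\rho=10-\kappa-(q-1)j$ for some $j\ge0$. Write $v+j$ for the Euler characteristic of $V\setminus(B\cup\operatorname{Sing}V)$. The smooth part of $B$ has Euler characteristic $-\beta$. Computing $e(V)=\rho+2$ and $e(S)=12-\kappa$ by strata, we find
\begin{equation}\label{b}
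s=\beta-qj-(q+1)v,\qquad N=12-\kappa+qv\ge2 .
\end{equation}

Let $\widetilde V$ be the minimal resolution of $V$. For a singular point $x$, let $l_x\le q-1$ be the number of exceptional curves, let $\Delta_x$ be the discrepancy divisor, and put $k_x=l_x+\Delta_x^2\le q-1$. From $K_V=D-(q-1)(K_V+B)$ and Noether's formula $K_{\widetilde V}^2=10-\rho-\sum l_x$ we get
\begin{equation}\label{c}
qj+(q+1)d-(q-1)\beta=\frac q{q-1}\sum k_x\le qs .
\end{equation}
For $q=5$, the points $\frac15(1,1)$, $\frac15(1,2)$, $\frac15(1,4)$ have $l_x=1,2,4$ and $\frac54k_x=-1,2,5$. If there are $s_1,s_2,s_4$ of them, then \eqref{b} and \eqref{c} give
\begin{equation}\label{d}
s_2+2s_4=2(d-v)-\beta .
\end{equation}

Let $Z$ be the quotient of the canonical model of $S$ by $G$, and $\widetilde Z$ its minimal resolution. The divisor $D$ comes from an ample Cartier divisor on $Z$, so it is positive on all $(-1)$-curves of $\widetilde Z$. By the cone theorem, $K_{\widetilde Z}+D$ is nef unless $\widetilde Z$ is $\PP^2$ with $\deg D\le2$, or a rational ruled surface $\mathbb F_e$ with $D$ of degree $1$ on the fibres. Therefore:
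\begin{itemize}
\item if $\pi=0$, then $\widetilde Z$ has Picard number at most $2$, and $Z$ is smooth or is a cone with vertex of type $\frac1\kappa(1,1)$;
\item if $\pi\ge1$, then $K_{\widetilde Z}+D$ is nef;
\item if $\pi=1$, then $D\equiv-K_{\widetilde Z}$ by the Hodge index theorem, and $Z$ has only rational double points.
\end{itemize}

\begin{claim}
Every $(-2)$-curve of $S$ is $G$-invariant. Hence $\widetilde Z=\widetilde V$.
\end{claim}

\begin{proof}
There are at most $9-\kappa$ such curves. Suppose that one of them is not invariant. Then $q+\kappa\le9$, there is only one non-trivial orbit, $\rho\ge2$, and $j=1$. A connected Dynkin diagram has no symmetry of order $q$, so the orbit gives $q$ points of type $A_1$. Their image $z\in Z$ is a quotient of $\mathbb C^2$ by a cyclic group of order $2q$ containing $-1$. So either $z$ has type $\frac1{2q}(1,a)$, or this group contains a reflection and $z$ has type $A_1$. In the latter case exactly one singular point of $V$ lies over $z$, and it has type $\frac1q(2,-1)$.

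If $q=7$, then $\kappa=2$, $d=1$, $\pi=0$, so $Z$ is a quadric cone and $s=1$. By \eqref{b}, $8$ divides $\beta$, so $\beta\le0$ by \eqref{a}. This contradicts \eqref{c}.

Let $q=5$. If $\pi=0$, then $\kappa$ is odd and $Z$ has no such point $z$. If $\pi=1$, then $z$ has type $A_1$, since the rank of $A_9$ is too large. The other singular points of $V$ have type $A_4$, so $s_2=1$. But $s_2$ is even by \eqref{d}. If $\pi\ge2$, then $d=1$, $\kappa\ge3$, $\beta\le0$, $v\ge-1$, so $s\le1$. This contradicts \eqref{c}.

Finally, $G$ cannot act faithfully on $\PP^1$. So an invariant $(-2)$-curve is a ramification curve, and its image is a $(-2)$-curve in the smooth part of $V$.
\end{proof}

{\bf 6.2.} {\it The quotient is smooth.} Suppose that $s>0$.

If $\pi=0$, then $V$ is a cone and $\kappa=q$. Hence $(q-1)d=2q+2$ and $q=5$. The components of $B$ avoid the vertex, so they are multiples of $D$, and $5$ divides $N$. This contradicts \eqref{b}.

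If $\pi=1$, then $(q-1)B\equiv-(q+1)K_{\widetilde V}$. The rational surface $\widetilde V$ has Picard number at least $q$, so it contains a $(-1)$-curve. Intersecting with it, we find that $q-1$ divides $q+1$, which is false.

So $\pi\ge2$, that is, $\kappa\ge\frac{q-1}2d+1$. For $q=5$, Noether's formula, \eqref{b} and \eqref{d} give
\begin{equation}\label{e}
0\le(K_{\widetilde V}+D)^2=4\kappa-10d+9j+8v-s_4 .
\end{equation}

Let $\beta\le0$. By \eqref{b}, $v\le-1$ and $\kappa\le10-q$. Hence $q=5$, $3\le\kappa\le5$, $v=-1$ and $j\le1$. If $j=1$, then $s\le1$, contrary to \eqref{c}. If $j=0$, then \eqref{e} gives $d=1$ and $\kappa=5$, contrary to \eqref{a}. Thus $\beta\ge2$, and \eqref{a} excludes $d=1$.

Let $d=2$. Then $\kappa=q$, $\beta=2$, and equality holds in the Hodge index inequality. So $q(K_V+B)\equiv2D$. For a component $C$ of $B$ with $N_C$ nodes, the number $(K_V+B)C=2g(C)-2+N_C$ is therefore even and non-negative. So it equals $2$ for one component, which has at most four nodes. The other components are $(-2)$-curves with two nodes each, and there are at most $\rho-1$ of them. Hence $\rho\ge2$ and $N\le\rho+1\le11-\kappa$. By \eqref{b}, $v=-1$ and $q=5$. Then $j=0$, contrary to \eqref{e}.

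Let $d\ge3$. Then $q=5$, $\kappa\ge7$, $j=0$, and $\beta\le4$ by \eqref{a}. So $v=0$ and $s=\beta$ by \eqref{b}. Now \eqref{e} gives $d=3$ and $\kappa\ge8$. Hence $s=\beta=2$, and $s_4=2$ by \eqref{d}.

If $\kappa=9$, then $\rho=1$ and $K_V+B\equiv D/3$. As $\beta=2$, the curve $B$ is irreducible or consists of two curves of class $D/3$. So $N\le1$, a contradiction.

If $\kappa=8$, then $\rho=2$, and $A=K_{\widetilde V}+D$ is nef with $A^2=0$ and $K_{\widetilde V}A=-4$. So $A$ defines a fibration by rational curves $F$ with $D\cdot F=2$. Consider a fibre containing an $A_4$-chain. Since $\rho=2$, it has only one component not contracted in $V$. This is a $(-1)$-curve of multiplicity $2$, meeting the chain once. The multiplicities along the chain are then twice the entries of a column of the inverse Cartan matrix of $A_4$. These are not integers, a contradiction.

{\bf 6.3.} {\it End of the proof.} Since $s=0$, relations \eqref{b} and \eqref{c} give
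$$(q+1)d=q(q-2)j+(q^2-1)v .$$
So $q+1$ divides $3j$. As $(q-1)j\le8$, either $(q,j)=(5,2)$ or $j=0$.

In the first case $\kappa=\rho=d=1$, $\pi=0$, $v=-1$. So $V=\PP^2$, $D$ is a line, and $B$ is a quartic with six nodes, that is, four general lines. This is the Godeaux covering.

In the second case $d=(q-1)v$, and \eqref{a} gives $q=5$, $v=1$, $d=4$, $\beta=6$, $\kappa\in\{7,8\}$. If $\kappa=7$, then $\pi=0$ and $\rho=3$, which is impossible. So $\kappa=8$, $\pi=1$, $V$ is $\PP^1\times\PP^1$ or $\mathbb F_2$, and $2B\equiv-3K_V$. The curve $B$ has arithmetic genus $4$ and nine nodes, hence at least six components. On $\mathbb F_2$ a reduced curve of this class has at most five. Therefore $V=\PP^1\times\PP^1$ and $B$ consists of three fibres of each ruling. There are no bad nodes, so $S$ is a Beauville surface by Lemma \ref{prod} and 3.1. This proves Theorem \ref{large} and completes the proof of Theorem \ref{main}. \qed

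\end{document}
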